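# Invariant measures of S-adic subshifts without recognizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédaride, Hilion and Lustig proved that the vector towers of a totally recognizable, everywhere growing directive sequence correspond bijectively to the invariant measures of its subshift. We treat arbitrary everywhere growing sequences. We attach to each a defect δ, which vanishes in the recognizable case, and prove that the towers over a non-atomic ergodic measure form a simplex of dimension at most δ. For primitive sequences these dimensions sum to at most δ. For primitive proper sequences of given alphabet rank and topological rank, we determine exactly which dimensions occur. The main tool is a cumulative defect theorem for bi-infinite words, which answers a question of Karhumäki and Maňuch.

## 1. Introduction

### Setting

Alphabets are finite and morphisms are non-erasing. For a directive sequence $\boldsymbol\sigma=(\sigma_n:A_{n+1}^*\to A_n^*)_{n\ge0}$, write $\sigma_{[n,m)}=\sigma_n\circ\dots\circ\sigma_{m-1}$. The level subshift $X_n$ consists of the points whose factors all occur in words $\sigma_{[n,m)}(a)$. Put $X=X_0$.

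All directive sequences are assumed *everywhere growing*: $\min_a|\sigma_{[0,n)}(a)|\to\infty$. The *alphabet rank* is $d=\liminf|A_n|\le\infty$. The sequence is *primitive* if for each $n$ some incidence matrix $M(\sigma_{[n,m)})$ is positive. It is *proper* if, for infinitely many $n$, all words $\sigma_n(a)$ have the same first letter and the same last letter.

A *vector tower* is a sequence $v_n\in\mathbb R_{\ge0}^{A_n}$ with $v_n=M(\sigma_n)v_{n+1}$. It defines an invariant measure $\mathfrak m(v)$ on $X$ by
$$\mathfrak m(v)([w])=\lim_n\sum_{a\in A_n}v_n(a)\,|\sigma_{[0,n)}(a)|_w .$$
Ergodic measures are normalized to have mass one, and $e(X)$ denotes their number.

The *topological rank* $\operatorname{rk}\Omega$ of a minimal Cantor system is the least $K$ for which there are nested Kakutani–Rokhlin partitions, each with at most $K$ towers, whose atoms and bases have diameters tending to zero.

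### Previous results

* The map $\mathfrak m$ is onto, and so is the measure transfer $\sigma^{\mathcal M}:\mathcal M(X)\to\mathcal M(\sigma(X))$ of any morphism [BHL]. The theorem we improve is [BHL, Theorem 1.4]: **if every $\sigma_n$ is recognizable in $X_{n+1}$, then $\mathfrak m$ is bijective.**
* By [BHL′], injectivity on shift orbits already makes the transfer injective. Without such hypotheses, the only general bound I know on the kernel of $\mathfrak m$ is the linear-algebra bound $\liminf\dim\ker M(\sigma_{[0,n)})\le d-1$, implicit in [BHL, §6].
* At most $d-2$ levels fail to be recognizable for aperiodic points [BPRS].
* If $\Omega\to Y$ is a factor map of infinite minimal subshifts and $\operatorname{rk}\Omega<\infty$, then $\operatorname{rk}Y\le\operatorname{rk}\Omega$. The map is $k$-to-one over a residual set, for some $k\le\operatorname{rk}\Omega$ [E].
* If a non-periodic bi-infinite word has two factorizations over a finite set $S$, then $S\subset F^+$ for some $F$ with $|F|\le|S|-1$ [KMP]. Karhumäki and Maňuch [KM] obtained $|F|\le|S|-2$ from three disjoint factorizations when $S$ is a prefix code. They raised the question of $k$ factorizations, for which I know of no earlier solution.

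### The defect

The *flower* of $\sigma:A^*\to B^*$ is a directed graph with a base vertex $o$. For each $a\in A$ it has a closed path at $o$ labelled $\sigma(a)$, called a *petal*. The petals are otherwise disjoint.

For a subshift $X\subset A^{\mathbb Z}$, let $P(\sigma,X)$ be the set of bi-infinite paths whose sequence of petals lies in $X$. Their labels form the subshift $\sigma(X)$. Recognizability of $\sigma$ in $X$ means that distinct paths in $P(\sigma,X)$ have distinct labels.

To *glue* two paths with the same label is to identify, for every time $t$, their vertices at time $t$ and their edges at time $t$. Glue all pairs in $P(\sigma,X)$ with a common non-periodic label. The quotient is again a flower (Lemma 1). If $C$ is its set of petals, then $\sigma$ factors through a morphism $\varphi:A^*\to C^*$. Define
$$\delta(\sigma,X)=|A|-|C|.$$
By Lemma 4, this number is non-negative, and it vanishes exactly when $\sigma$ is recognizable in $X$ for aperiodic points.

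Applied to $(\sigma_{[0,n)},X_n)$, the construction gives $C_n$, $\varphi_n$ and $\delta_n$. The **defect** of $\boldsymbol\sigma$ is $\delta=\liminf\delta_n$. It never exceeds the linear-algebra bound above, since $|C_n|\ge\operatorname{rank}M(\sigma_{[0,n)})$.

### New results

For an ergodic measure $\nu$ on $X$, let $s(\nu)$ be the number of extreme points of $\mathfrak m^{-1}(\nu)$.

**Theorem A.** *Let $\boldsymbol\sigma$ be any everywhere growing directive sequence with $\delta<\infty$.*

1. *For each non-atomic ergodic $\nu$, the fibre $\mathfrak m^{-1}(\nu)$ is a simplex of dimension $s(\nu)-1\le\delta$.*
2. *Summing over all such $\nu$, we have $\sum_\nu(s(\nu)-1)\le2\delta$.*
3. *If $\boldsymbol\sigma$ is primitive, this sum is at most $\delta$.*
4. *Suppose $d<\infty$ and $X$ has a non-periodic point. Then $\delta\le d-2$. If $\boldsymbol\sigma$ is also primitive and proper, then $\delta\le d-\operatorname{rk}X$.*
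5. *If $\boldsymbol\sigma$ is primitive and proper and $X$ is infinite, then $\mathfrak m(v)=\mathfrak m(v')$ if and only if $M(\varphi_n)v_n=M(\varphi_n)v'_n$ for all $n$.*

Total recognizability is equivalent to $\delta=0$ together with the absence of periodic points (§3). So the theorem of [BHL] is the zero-defect case.

The bounds in (1)–(3) are attained for every value of $\delta$ (§5). For primitive proper sequences we obtain a complete classification.

**Theorem B.** *Let $d\ge r\ge2$ and $e,s_1,\dots,s_e\ge1$ be integers. The following are equivalent.*

* *Some primitive proper sequence of alphabet rank $d$ generates an infinite subshift of topological rank $r$ with exactly $e$ ergodic measures $\nu_1,\dots,\nu_e$, and $s(\nu_i)=s_i$ for each $i$.*
* *$e\le r$ and $\sum_i(s_i-1)\le d-r$.*

The next theorem answers the question of Karhumäki and Maňuch, with no code hypothesis. Two factorizations are *disjoint* if they share no cut point.

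**Theorem C.** *If a non-periodic bi-infinite word has $k$ pairwise disjoint factorizations over a finite set $S$ of nonempty words, then $S\subset F^+$ for some set $F$ with $|F|\le|S|-k+1$.*

We also sharpen the surjectivity theorem for a single morphism. Let $r(\sigma)$ be the least size of an alphabet through which $\sigma$ factors.

**Theorem D.** *Let $\sigma:A^*\to B^*$ be injective on the language of a subshift $X$. The fibre of $\sigma^{\mathcal M}:\mathcal M(X)\to\mathcal M(\sigma(X))$ over any non-atomic ergodic measure is a simplex of dimension at most $\delta(\sigma,X)\le|A|-r(\sigma)$. This is sharp for all values $|A|\ge r(\sigma)\ge2$.*

Finally, we strengthen both quoted results of [E].

**Corollary E.** *Let $\Omega$ be a minimal Cantor system of finite topological rank, and let $\pi:\Omega\to Y$ be a factor map onto an infinite subshift. Put $\Delta=\operatorname{rk}\Omega-\operatorname{rk}Y$.*

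1. *$\Delta\ge1$ unless $\pi$ is a conjugacy.*
2. *$e(\Omega)-e(Y)\le\Delta$.*
3. *Over a residual subset of $Y$, the fibres have at most $\Delta+1$ points.*

## 2. Gluing paths

Let $\Gamma=(V,E)$ be a finite directed graph with labelled edges, and put $\beta(\Gamma)=|E|-|V|+1$. For a flower, $\beta$ is the number of petals. Let $\iota,\omega:\mathbb R^E\to\mathbb R^V$ send an edge to its initial and terminal vertex. Put $\partial=\omega-\iota$ and $H(\Gamma)=\ker\partial$.

A bi-infinite path $p$ with label $y$ has edges $p[t]$, labelled $y_t$, from $p(t)$ to $p(t+1)$. Two paths *meet* if $p(t)=q(t)$ for some $t$.

Suppose $\Gamma'$ is obtained by gluing a family of pairs $(p,q)$. The kernels of the quotient maps on $\mathbb R^V$ and $\mathbb R^E$ are
$$N_V=\operatorname{span}\{p(t)-q(t)\},\qquad N_E=\operatorname{span}\{p[t]-q[t]\}.$$
Consequently
$$\beta(\Gamma)-\beta(\Gamma')=\dim N_E-\dim N_V.\tag{1}$$

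**Lemma 1.** *If $\Gamma$ is a flower, so is $\Gamma'$, with the class of $o$ as base.*

*Proof.* Take a vertex class not containing $o$. Each of its vertices has one incoming and one outgoing edge. An identification $p(t)\sim q(t)$ within this class comes with $p[t-1]\sim q[t-1]$ and $p[t]\sim q[t]$. So the class has one incoming and one outgoing edge in $\Gamma'$. Since $\Gamma'$ is strongly connected, it is a flower. ∎

Call a total order $\prec$ on $\mathbb Z$ *compatible* with $y$ if, whenever $y_s=y_t$, we have $s\prec t\iff s+1\prec t+1$. The next proof uses two opposite lexicographic orders, a device from [CP].

**Lemma 2.** *If $y$ is not periodic and $L\ge1$, there are a compatible order and a time $t$ that is least in $[t-L,t+L]$ for that order.*

*Proof.* Order the alphabet and write $y^t=y_ty_{t+1}\cdots$. Put $s\prec t$ if $y^s<y^t$ lexicographically, or if $y^s=y^t$ and $s<t$. This order is compatible.

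Suppose no time is least in its window. Then there is a sequence $t_0\succ t_1\succ\cdots$ with $|t_{j+1}-t_j|\le L$. Its terms are distinct, so it tends to $+\infty$ or to $-\infty$. The words $y^{t_j}$ are non-increasing, so they converge to a word $z$ with $z\le y^{t_j}$.

Some step $t_{j+1}-t_j=\pm q$ occurs infinitely often, so $z$ has period $q\le L$. For large $j$, the words $y^{t_j}$ and $z$ share their first $2L$ letters. Hence $y_t=y_{t+q}$ on the intervals $[t_j,t_j+L)$, and these intervals cover a half-line. So $y$ agrees on a half-line with a periodic bi-infinite word $\tilde y$, and $\tilde y^{t_j}=z$ for large $j$.

If $t_j\to+\infty$, then eventually $y^{t_j}=z$. The tie-breaking rule then gives $t_{j+1}<t_j$, a contradiction.

Thus $t_j\to-\infty$. Since $y$ is not periodic, there is a first position $h$ with $y_h\ne\tilde y_h$. The inequality $y^{t_j}\ge\tilde y^{t_j}$ gives $y_h>\tilde y_h$.

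Two periodic words that agree on a half-line are equal, so $\tilde y$ and $h$ do not depend on the order of the alphabet. Hence the construction cannot fail for both an order and its reverse. ∎

The following inequality is the core of the paper. The idea of counting dimensions along a compatible order comes from Louder and Wilton's use of stackings of a cyclic word in a free group [LW].

**Theorem 3.** *Let $P$ be a nonempty set of paths in $\Gamma$ with a common non-periodic label $y$. Let $\Gamma'$ be obtained by gluing all of them. Then for some time $t$,*
$$|\{p(t):p\in P\}|\le\beta(\Gamma)-\beta(\Gamma')+1.$$

*Proof.* Let $U$ be the space of finitely supported functions $u:P\to\mathbb R$ with sum zero. Define
$$\mathsf v_t(u)=\sum_pu(p)\,p(t)\in\mathbb R^V,\qquad \mathsf e_t(u)=\sum_pu(p)\,p[t]\in\mathbb R^E.$$
Then $\iota\mathsf e_t=\mathsf v_t$ and $\omega\mathsf e_t=\mathsf v_{t+1}$. For $i\le j$ put
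$$D(i,j)=\dim\sum_{i\le t<j}\mathsf e_tU-\dim\sum_{i\le t\le j}\mathsf v_tU .$$

*Step 1: enlarging the window does not decrease $D$.* If $\mathsf e_j(u)\in\sum_{i\le t<j}\mathsf e_tU$, then applying $\omega$ gives $\mathsf v_{j+1}(u)\in\sum_{i\le t\le j}\mathsf v_tU$. So replacing $j$ by $j+1$ increases the first dimension at least as much as the second. The same holds on the left, using $\iota$.

For large windows the two sums are $N_E$ and $N_V$. By (1),
$$D(i,j)\le\beta(\Gamma)-\beta(\Gamma')\quad\text{for all }i\le j.\tag{2}$$

*Step 2: counting in a compatible order.* Apply Lemma 2 with $L=|V|$. We get an order $\prec$ and a time $t_0$ that is least in $[i,j]=[t_0-L,t_0+L]$.

For $t\in[i,j]$, let $a_t$ be the codimension in $U$ of
$$K_t=\Big\{u:\mathsf v_t(u)\in\sum_{s\in[i,j],\,s\prec t}\mathsf v_sU\Big\}.$$
For $t\in[i,j)$, let $b_t$ be the codimension of
$$K'_t=\Big\{u:\mathsf e_t(u)\in\sum_{s\in[i,j),\,s\prec t}\mathsf e_sU\Big\}.$$
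These are the increases in dimension when the spaces are added in the order $\prec$. Hence $D(i,j)=\sum b_t-\sum a_t$.

Let $u\in K'_t$, and write $\mathsf e_t(u)=\sum_{s\prec t}\mathsf e_s(u_s)$. By projecting onto the edges labelled $y_t$, we may keep only the terms with $y_s=y_t$. Applying $\iota$ shows $u\in K_t$. Applying $\omega$ and using compatibility shows $u\in K_{t+1}$. Therefore
$$b_t\ge\max(a_t,a_{t+1}).$$

*Step 3: the term $a_{t_0}$ is counted twice.* We have $\sum a_t\le\dim N_V<L$. So there are $t_-\in[i,t_0)$ and $t_+\in(t_0,j]$ with $a_{t_-}=a_{t_+}=0$.

Use $b_t\ge a_t$ on $[i,t_-)\cup[t_0,t_+)$, and use $b_t\ge a_{t+1}$ on $[t_-,t_0)\cup[t_+,j)$. This omits $a_{t_-}$ and $a_{t_+}$, counts $a_{t_0}$ twice, and counts every other $a_t$ once. Thus $D(i,j)\ge a_{t_0}$.

Since $t_0$ is least in the window,
$$a_{t_0}=\dim\mathsf v_{t_0}U=|\{p(t_0):p\in P\}|-1.$$
Now apply (2). ∎

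**Proof of Theorem C.** The factorizations give $k$ paths in the flower of $S$. Two paths that meet continue together until they reach $o$, and so share a cut point. Hence our paths occupy $k$ distinct vertices at every time. By Theorem 3 and Lemma 1, gluing them gives a flower with at most $|S|-k+1$ petals. Take $F$ to be the set of its petal labels. ∎

**Lemma 4.** *Gluing two distinct paths with a common non-periodic label lowers $\beta$ by at least one.*

*Proof.* If the paths $p,q$ do not meet, apply Theorem 3. Otherwise there is a $t$ with $p[t]\ne q[t]$ and either $p(t)=q(t)$ or $p(t+1)=q(t+1)$.

Use the notation above with $P=\{p,q\}$. In the first case, $\iota$ maps $\sum_{s\ge t}\mathsf e_sU$ onto $\sum_{s\ge t}\mathsf v_sU$ and kills $\mathsf e_tU\neq0$. So $D(t,j)\ge1$ for large $j$, and (2) applies. The second case is symmetric, using $\omega$. ∎

Since $\Gamma$ is finite, gluing any family of such pairs amounts to finitely many steps as in Lemma 4. In particular, **gluing further pairs with non-periodic labels never increases $\beta$.**

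**Lemma 5.** *Let $\Gamma'$ be obtained by gluing a family of pairs, each with a common non-periodic label. Put $D=\beta(\Gamma)-\beta(\Gamma')$ and $\kappa=\dim\ker(H(\Gamma)\to H(\Gamma'))$.*

*(a) We always have $\kappa\le2D$.*

*(b) If the two paths of each pair either meet or visit the same set of vertices, then $\kappa=D$.*

*Proof.* The kernel is $N_E\cap\ker\partial$, and $\partial N_E\subset N_V$. By (1),
$$\kappa=D+\dim(N_V/\partial N_E).$$

(a) For a single pair of distinct paths, the vectors $p(t)-q(t)$ are all congruent modulo $\partial N_E$. So $\kappa\le D+1\le2D$ by Lemma 4. In general, glue one pair at a time. The numbers $D$ add, and kernel dimensions are subadditive under composition.

(b) Let $f$ be a linear form on $\mathbb R^V$ vanishing on $\partial N_E$. For each pair, $f(p(t))-f(q(t))$ is independent of $t$. This constant is zero if the paths meet. It is also zero if they visit the same vertices, since then $\max_tf(p(t))=\max_tf(q(t))$. Thus $f$ vanishes on $N_V$, and so $N_V=\partial N_E$. ∎

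## 3. Fibres of the measure maps

### Towers as measures on a path space

The shift on $P(\sigma,X)$ is a discrete suspension of $X$, so their finite invariant measures correspond bijectively. Under this correspondence, $\sigma^{\mathcal M}$ is by definition the push-forward under the label map [BHL, §3.1].

Let $\Gamma_n$ be the flower of $\sigma_{[0,n)}$, and let $Z_n=P(\sigma_{[0,n)},X_n)$. Let $W_n$ be the glued flower, so that $\delta_n=\beta(\Gamma_n)-\beta(W_n)$.

The morphism $\sigma_n$ induces a label-preserving graph map $\Gamma_{n+1}\to\Gamma_n$. This gives a surjection $Z_{n+1}\to Z_n$, which is injective exactly when $\sigma_n$ is recognizable in $X_{n+1}$. Put
$$Z=\varprojlim Z_n,\qquad\pi:Z\to Z_0=X .$$

Invariant measures on $Z$ are compatible families of invariant measures on the $Z_n$. These are the *measure towers* of [BHL]. By [BHL, Proposition 1.1], letter frequencies give a linear bijection from measure towers to vector towers. Under this bijection, $\mathfrak m$ is $\pi_*$.

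Explicitly, let $f_n(\mu)\in H(\Gamma_n)$ be the distribution under $\mu$ of the level-$n$ edge at time zero. Its value on every edge of the petal $a$ is $v_n(a)$.

If $\boldsymbol\sigma$ is totally recognizable, nothing is glued and $\delta=0$. There are then no periodic points. Indeed, a point of period $q$ would have a unique, hence $q$-periodic, path in each $Z_n$, whereas eventually all petals are longer than $q$.

Conversely, suppose $\delta=0$ and $X$ has no periodic points. By Lemma 4, $Z_n\to X$ is injective for infinitely many $n$, and hence for all $n$. So $\boldsymbol\sigma$ is totally recognizable, and $\pi$ and $\mathfrak m$ are bijections.

**Lemma 6.** *Let $\mu_1,\dots,\mu_s$ be distinct ergodic measures on $Z$.*

*(a) The vectors $f_n(\mu_i)$ are linearly independent for all large $n$.*

*(b) Suppose all $\mu_i$ project to the same non-atomic measure $\nu$. For each $n$ there are paths $p_1,\dots,p_s\in Z_n$, with a common non-periodic label, such that $\frac1N\sum_{0\le t<N}p_i[t]\to f_n(\mu_i)$.*

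*Proof.* (a) The vector $f_n(\mu)$ is a linear function of $f_{n+1}(\mu)$. So the spaces of linear relations among the $f_n(\mu_i)$ decrease with $n$. A relation valid at all levels is a relation among the $\mu_i$, and distinct ergodic measures are linearly independent. Hence these finite-dimensional spaces are eventually zero.

(b) By Birkhoff's theorem and inner regularity, the convergence holds on a $\sigma$-compact set $G_i\subset Z$ of full $\mu_i$-measure. Each $\pi(G_i)$ has full $\nu$-measure. There are only countably many periodic points, so $\bigcap_i\pi(G_i)$ contains a non-periodic point. Lift it to each $G_i$. ∎

### Proof of Theorem A(1)–(3)

Let $\nu$ be ergodic. The fibre $\pi_*^{-1}(\nu)$ is a nonempty compact face of the set of invariant probability measures on $Z$. Its extreme points are therefore the ergodic lifts of $\nu$. If these are finite in number, the fibre is the simplex they span.

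(1) Let $\mu_1,\dots,\mu_s$ be distinct ergodic lifts of a non-atomic $\nu$. Choose $n$ with $\delta_n=\delta$ and large enough for Lemma 6(a). Take paths $p_i$ as in Lemma 6(b). We glue them in two stages.

First, as long as two of their images in the current quotient are distinct and meet, glue those two. This process ends in a flower $\Gamma'$ in which the paths have $k$ distinct images, no two of which meet.

The independent vectors $f_n(\mu_i)$ map to the frequency vectors of the image paths, so they have at most $k$ distinct images. The kernel of $H(\Gamma_n)\to H(\Gamma')$ thus has dimension at least $s-k$. Applying Lemma 5(b) at each step gives
$$\beta(\Gamma_n)-\beta(\Gamma')\ge s-k.$$

Second, glue the remaining $k$ paths to obtain $\Gamma''$. Theorem 3 gives
$$\beta(\Gamma')-\beta(\Gamma'')\ge k-1.$$

The flower $W_n$ is obtained from $\Gamma''$ by further gluing. Hence $\delta\ge(s-k)+(k-1)=s-1$.

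(2) Take finitely many non-atomic ergodic measures $\nu_j$, with ergodic lifts $\mu_{j,1},\dots,\mu_{j,s(\nu_j)}$. Choose $n$ with $\delta_n=\delta$ such that all the $f_n(\mu_{j,i})$ are independent.

By Lemma 6(b), the differences $f_n(\mu_{j,i})-f_n(\mu_{j,1})$ lie in the kernel of $H(\Gamma_n)\to H(W_n)$. This kernel therefore has dimension at least $\sum_j(s(\nu_j)-1)$. By Lemma 5(a), its dimension is at most $2\delta$.

(3) If $\boldsymbol\sigma$ is primitive, every point of $X_n$ contains every letter of $A_n$. So every path in $Z_n$ visits every vertex of $\Gamma_n$. By Lemma 5(b), the same kernel has dimension $\delta$. ∎

Atomic measures must be excluded. If $\sigma_0(a)=\sigma_0(b)=c$, and $\sigma_n(a)=aa$, $\sigma_n(b)=bb$ for $n\ge1$, then $\delta=0$ but the unique ergodic measure has two ergodic lifts.

### Proof of the bound in Theorem D

Let $\mu_1,\dots,\mu_s$ be distinct ergodic measures on $P(\sigma,X)$ over a non-atomic ergodic $\nu$. We use a standard argument for finite-to-one codes.

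Their relatively independent joining over $\nu$ is an invariant probability measure on tuples $(p_1,\dots,p_s)$ with a common label. Almost surely the label is non-periodic. Almost surely the $p_i$ are distinct, because the $\mu_i$ are mutually singular. By Poincaré recurrence, almost surely any two that meet do so at arbitrarily large positive and negative times.

Two such paths would separate at some vertex and later rejoin. In a flower, both events happen at $o$. The segments in between would spell distinct words in the language of $X$ with the same $\sigma$-image, which is excluded.

So almost surely no two of the paths meet, and Theorem 3 gives $s-1\le\delta(\sigma,X)$. As above, the fibre is the simplex spanned by the ergodic lifts. Finally, $|C|\ge r(\sigma)$ because $\sigma$ factors through $C^*$. ∎

## 4. Proper sequences and topological rank

A proper sequence has the following property.

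> $(*)$ Given $n$ and $R$, for all large $m$ the vertex $p(0)$ of a path $p\in Z_m$ determines the edges of its image in $Z_n$ at all times in $[-R,R]$.

To see this, choose $l\ge n$ such that all petals of $\Gamma_l$ are longer than $R$ and the words $\sigma_l(a)$ have a common first and a common last letter. For $m>l$, the images in $\Gamma_l$ of all petals of $\Gamma_m$ begin with one fixed petal and end with one fixed petal. Moreover, starting from $p(0)$, the path is forced in both directions until it reaches $o$. This proves $(*)$.

### Proof of Theorem A(4)–(5)

A flower carrying a non-periodic label has at least two petals. So $|C_n|\ge2$ and $\delta\le d-2$.

Now let $\boldsymbol\sigma$ be primitive and proper, with $X$ infinite. Then $X$ is minimal and has no periodic points. All paths of $Z_n$ over a point $y\in X$ have the same image $\theta_n(y)$ in $W_n$.

Partition $X$ according to the edge $\theta_n(y)[0]$. The atoms are finitely many disjoint compact sets, so they are clopen. They form a Kakutani–Rokhlin partition $\mathcal Q_n$ with one tower for each petal of $W_n$. These partitions are nested, because $\Gamma_{n+1}\to\Gamma_n$ induces a base-preserving map $W_{n+1}\to W_n$.

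By $(*)$, for large $n$ each vertex of $\Gamma_n$ determines the word $y_{[-R,R]}$. Glued vertices determine the same word. So the atoms and the base of $\mathcal Q_n$ have diameters tending to zero. It follows that $\liminf|C_n|\ge\operatorname{rk}X$, which proves (4).

The $\mathfrak m(v)$-measure of each atom in the tower $c\in C_n$ is $(M(\varphi_n)v_n)(c)$. The partitions generate the topology, so these numbers determine the measure. This proves (5). ∎

### Proof of Corollary E

Take nested partitions $\mathcal P_n$ of $\Omega$, for $n\ge1$, with $\operatorname{rk}\Omega$ towers each, as in the definition of rank. The bases shrink to a point, so the tower heights tend to infinity. Passing to a subsequence, we may assume:

* the letter $\pi(x)_0$ is constant on each atom of $\mathcal P_1$;
* every tower of $\mathcal P_{n+1}$ crosses every tower of $\mathcal P_n$;
* the base of $\mathcal P_{n+1}$ lies in one atom of $\mathcal P_n$, and so does its preimage under the dynamics.

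Let $A_n$ be the set of towers of $\mathcal P_n$. Let $\sigma_0$ read the letters $\pi(x)_0$ along each tower of $\mathcal P_1$. For $n\geq1$, let $\sigma_n$ list the towers of $\mathcal P_n$ crossed by a tower of $\mathcal P_{n+1}$. This sequence is primitive and proper.

The $\mathcal P_n$-itineraries of points of $\Omega$ form a minimal subshift containing $Z_n$, so this subshift equals $Z_n$. Since the atoms shrink, itineraries identify $\Omega$ with $Z$, and the given factor map with $\pi:Z\to X=Y$. By the preceding proof, $\delta_n\le\Delta$ for all large $n$.

If $\pi$ is not injective, Lemma 4 gives $\delta_n\ge1$ for large $n$. This proves (1). Part (2) follows from Theorem A(3).

For (3), put
$$F_n(y)=\{p(0):p\in Z_n\text{ has label }y\},\qquad O_n=\{y:|F_n(y)|\le\Delta+1\}.$$
For each vertex, the set of $y$ such that $F_n(y)$ contains it is closed. So $O_n$ is open.

By Theorem 3, $O_m$ is nonempty for all large $m$. By $(*)$, given $n$ and $R$, for large $m$ the shifts $T^ty$ with $|t|\le R$ of any $y\in O_m$ lie in $O_n$. So $O_n$ contains arbitrarily long orbit segments, and it is dense by minimality.

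Thus $\bigcap_nO_n$ is residual. By $(*)$, distinct points of $Z$ have distinct vertices at time zero at all high levels. Hence fibres over this residual set have at most $\Delta+1$ points. ∎

## 5. Sharpness

We use two standard facts about a minimal Cantor system $X$ [HPS, DP].

* We have $e(X)\le\operatorname{rk}X$.
* For any partitions as in the definition of rank, $C(X,\mathbb Z)$ modulo coboundaries is the direct limit of the groups $\mathbb Z^{\text{towers}}$ under the transposed incidence matrices. In particular, its rational rank is at most $\operatorname{rk}X$.

### Proof of Theorem B

Necessity follows from the first fact and Theorem A(3)–(4). For sufficiency we use rapidly growing powers of letters, as in [BHL, §7].

*Construction.* Let $B=\{1,\dots,r\}$, let $B'=\{1,\dots,e\}$, and let $|A|=d$. Since $\sum s_i+(r-e)\le d$, we can choose a surjection $c:A\to B$ and a subset $A'\subset c^{-1}(B')$ with exactly $s_i$ letters over each $i\in B'$.

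Choose a retraction $g:B\to B'$, and then a retraction $h:A\to A'$ with $c\circ h=g\circ c$. Let $w\in A^*$ contain every letter. Put $\sigma_0=c$, and for $n\ge1$ put
$$\sigma_n(a)=w\,a\,h(a)^{2^n}w,\qquad\tau_n(b)=c(w)\,b\,g(b)^{2^n}c(w).$$
Both morphisms have constant length $\ell_n=2^n+2|w|+1$, and $c\circ\sigma_n=\tau_n\circ c$. So $\boldsymbol\sigma$ and $\boldsymbol\tau=(\tau_n)_{n\ge1}$ generate the same subshift $X$. Both sequences are primitive and proper.

*The rank of $X$.* Each $M(\tau_n)$ is invertible. Indeed, suppose $M(\tau_n)x=0$. The column sums are constant, so the coordinates of $x$ sum to zero. Then $(I+2^nM(g))x=0$, which forces $x=0$ because $M(g)$ is idempotent.

Hence $\tau_{[1,n)}(1)$ and $\tau_{[1,n)}(2)$ are distinct words of equal length in the language of $X$. Their common prefix has length tending to infinity. This cannot happen in a periodic orbit, so $X$ is infinite.

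Invertibility also shows that $\boldsymbol\tau$ has defect zero, so it is totally recognizable. Its partitions $\mathcal Q_n$ have $r$ towers and incidence matrices $M(\tau_n)$. The second fact gives $\operatorname{rk}X=r$.

*The towers.* After rescaling, vector towers of mass one over $\boldsymbol\sigma$ are the sequences $(x_n)_{n\ge1}$ of probability vectors with $x_n=Q_nx_{n+1}$, where $Q_n=M(\sigma_n)/\ell_n$.

Let $J=M(h)$, an idempotent stochastic matrix. In the $\ell^1$ operator norm, $\eta_n=\sum_{j\ge n}\|Q_j-J\|$ tends to zero, and
$$\|Q_n\cdots Q_{m-1}-J\|\le\eta_n\qquad(m>n).$$
Thus $\|x_n-Jx_m\|\le\eta_n$ for all $m>n$. So $(x_n)$ is Cauchy, and its limit is a probability vector supported on $A'$.

The limit determines the tower, because $\|x_n-x'_n\|\le\|x_m-x'_m\|$ for $m>n$. Every probability vector $x$ on $A'$ occurs as a limit: take $x_n=\lim_mQ_n\cdots Q_{m-1}x$, which exists since $\sum_m\|Q_mx-x\|<\infty$.

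So the towers of mass one over $\boldsymbol\sigma$ form the simplex on $A'$. Likewise, those over $\boldsymbol\tau$ form the simplex on $B'$. By total recognizability, the latter is the simplex of invariant probability measures on $X$.

The defining formula for $\mathfrak m$ gives $\mathfrak m_{\boldsymbol\sigma}(v)=\mathfrak m_{\boldsymbol\tau}((M(c)v_n)_{n\ge1})$. So $\mathfrak m_{\boldsymbol\sigma}$ is the map of simplices induced by $c:A'\to B'$. Its fibre over the vertex $i$ has $s_i$ vertices. ∎

Taking $e=1$ and $s_1=d-r+1$ forces $\delta=d-r$. This gives equality in Theorem A(1) and (3), and in the bound $\delta\le d-\operatorname{rk}X$.

### The factor 2 in Theorem A(2)

Fix $k\ge1$. Take $\boldsymbol\tau$ as above with $r=e=2$ and $|w|\ge k$. Let $u=u_1\cdots u_k$ be the prefix of $c(w)$ of length $k$.

Define a new sequence with $A_n=B\times\{0,\dots,k\}$ for $n\ge1$. The bottom morphism sends $(b,j)$ to $\tau_1(b)$ with its first $j$ letters moved to the end. At level $n\ge1$, apply $\tau_{n+1}$ separately on each copy $B\times\{j\}$.

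On bi-infinite words, the bottom morphism on copy $j$ is $\tau_1$ followed by the shift $T^j$. So the new sequence generates $X$, and $Z$ consists of $k+1$ disjoint copies of $X$. Both ergodic measures have $k+1$ ergodic lifts, and the sum in A(2) equals $2k$.

To compute the defect, write $\tau_{[1,n+1)}(b)=u\,z_b$. The petal $(b,j)$ of $\Gamma_n$ is labelled
$$u_{j+1}\cdots u_k\,z_b\,u_1\cdots u_j.$$
So $\Gamma_n$ maps onto the flower $W$ with the $k+2$ petals $u_1,\dots,u_k,z_1,z_2$. The $k+1$ paths over any point of $X$ have the same image in $W$.

Conversely, edges with the same image in $W$ are glued, because all words of length two occur at every level of $\boldsymbol\tau$. Each endpoint of an edge $u_i$ is glued to $o$, since it is a cut point in one of the copies. Hence $W_n=W$, and $\delta=2(k+1)-(k+2)=k$.

### Sharpness in Theorem D

Given $d\ge r\ge2$, put $k=d-r+1$. Let $\sigma$ map $d$ letters to the words
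$$a^k,\qquad a^iba^{k-1-i}\quad(0\le i<k),\qquad c_1,\dots,c_{r-2},$$
where $a,b,c_1,\dots,c_{r-2}$ are distinct letters. These words form a prefix code, so $\sigma$ is injective. The target alphabet has $r$ letters and $M(\sigma)$ has rank $r$, so $r(\sigma)=r$.

On the full shift, let $\mu_i$ be the uniform Bernoulli measure on the two letters with images $a^k$ and $a^iba^{k-1-i}$. Changing $i$ only shifts the image sequences. So these $k$ distinct ergodic measures have the same non-atomic transfer. After normalization, its fibre has dimension $k-1=d-r$. ∎

Corollary E(2) is also sharp: apply it to $Z\to X$ in Theorem B with $\sum(s_i-1)=d-r$. I do not claim that E(3) is sharp for every pair of ranks.

## References

[BHL] N. Bédaride, A. Hilion, M. Lustig, *Measure transfer and S-adic developments for subshifts*, Ergodic Theory Dynam. Systems 44 (2024). Numbering follows the arXiv version.

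[BHL′] N. Bédaride, A. Hilion, M. Lustig, *The measure transfer for subshifts induced by a morphism of free monoids*, arXiv:2211.11234.

[BPRS] M.-P. Béal, D. Perrin, A. Restivo, W. Steiner, *Recognizability in S-adic shifts*, arXiv:2302.06258.

[CP] M. Crochemore, D. Perrin, *Two-way string-matching*, J. ACM 38 (1991).

[DP] F. Durand, D. Perrin, *Dimension Groups and Dynamical Systems*, Cambridge University Press; arXiv:2007.15721.

[E] B. Espinoza, *Symbolic factors of S-adic subshifts of finite alphabet rank*, Ergodic Theory Dynam. Systems 43 (2023), 1511–1547.

[HPS] R. Herman, I. Putnam, C. Skau, *Ordered Bratteli diagrams, dimension groups and topological dynamics*, Internat. J. Math. 3 (1992).

[KM] J. Karhumäki, J. Maňuch, *Multiple factorizations of words and defect effect*, Theoret. Comput. Sci. 273 (2002).

[KMP] J. Karhumäki, J. Maňuch, W. Plandowski, *A defect theorem for bi-infinite words*, Theoret. Comput. Sci. 292 (2003), 237–243.

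[LW] L. Louder, H. Wilton, *Negative immersions for one-relator groups*, Duke Math. J. 171 (2022); arXiv:1803.02671.
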